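\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{observation}[thm]{Observation}
\newtheorem{remark}[thm]{Remark}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Partitioning $3$-uniform hypergraphs into linear cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gy\'arf\'as and S\'ark\"ozy conjectured that P\'osa's theorem extends to hypergraphs: the vertex set of a uniform hypergraph with independence number $\alpha$ can be partitioned into at most $\alpha$ linear cycles, subsets of edges and single vertices.

We prove this conjecture for all $3$-uniform hypergraphs that do not contain $K_5^3$. We also prove the bound $\alpha$ for every $3$-uniform hypergraph, provided that two edges with two common vertices are accepted as a cycle of length two. Both results are sharp, and we determine all hypergraphs for which equality holds.
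\end{abstract}

\section{Introduction}

A set of vertices of a hypergraph $H=(V,E)$ is \emph{independent} if it contains no edge, and $\alpha(H)$ is the largest size of such a set. Unless stated otherwise, hypergraphs are finite and $3$-uniform. The complete one on $n$ vertices is denoted by $K_n^3$.

\begin{definition}
A \emph{linear path} is a nonempty sequence of edges in which consecutive edges share exactly one vertex and all other pairs are disjoint. It \emph{joins} distinct vertices $u$ and $v$ if $u$ lies only in its first edge and $v$ only in its last edge.

A \emph{cycle} of length $\ell\ge2$ consists of distinct vertices $q_1,p_1,\dots,q_\ell,p_\ell$ and the edges $e_i=p_{i-1}q_ip_i$, with indices modulo $\ell$. The vertices $p_i$ are its \emph{joints}. We call it a \emph{linear cycle} if $\ell\ge3$ and a \emph{$2$-cycle} if $\ell=2$.
\end{definition}

P\'osa \cite{Posa} showed that every graph $G$ can be partitioned into at most $\alpha(G)$ cycles, edges and vertices. Gy\'arf\'as and S\'ark\"ozy \cite{GS} extended this to uniform hypergraphs using weak cycles, whose consecutive edges may overlap in several vertices. They conjectured that linear cycles suffice. We state the $3$-uniform case, which is Conjecture 1.1 of \cite{GGS}.

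\begin{conjecture}[Gy\'arf\'as, S\'ark\"ozy \cite{GS}]\label{conj}
The vertex set of every $3$-uniform hypergraph $H$ can be partitioned into at most $\alpha(H)$ linear cycles, subsets of edges and single vertices.
\end{conjecture}

The number of parts needed is known to be bounded by a function of $\alpha(H)$ \cite{GS}, even for tight cycles \cite{BCFPS}. The exact bound has been proved in the following two forms.

\begin{thm}[Gy\'arf\'as, Gy\H{o}ri, Simonovits \cite{GGS}]
Conjecture \ref{conj} holds for hypergraphs without linear cycles.
\end{thm}

\begin{thm}[Ergemlidze, Gy\H{o}ri, Methuku \cite{EGMcover}]
The vertex set of every $3$-uniform hypergraph $H$ can be covered by at most $\alpha(H)$ edge-disjoint linear cycles, edges and single vertices.
\end{thm}

The cycles in the latter theorem may share vertices. We obtain partitions, with no restriction on the cycles that $H$ contains.

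\begin{thm}\label{thmA}
Every $3$-uniform hypergraph $H$ without $K_5^3$ can be partitioned into at most $\alpha(H)$ linear cycles, subsets of edges and single vertices. Fewer parts suffice if and only if some component of $H$ is neither a single vertex nor $K_4^3$.
\end{thm}

The assumption on $K_5^3$ can be dropped if we admit cycles of length two, as is done for instance in \cite{Mycroft}.

\begin{thm}\label{thmB}
Every $3$-uniform hypergraph $H$ can be partitioned into at most $\alpha(H)$ linear cycles, $2$-cycles, subsets of edges and single vertices. Fewer parts suffice if and only if some component of $H$ is neither a single vertex nor a complete hypergraph of odd order at least five.
\end{thm}

\begin{remark}
These theorems do not settle Conjecture \ref{conj} in full. If $H$ contains $K_5^3$, our partition may use $2$-cycles, which the conjecture does not allow.
\end{remark}

P\'osa's argument removes a cycle that meets all edges at the end vertex of a longest path. In hypergraphs this is obstructed by edges that enter a path through two vertices at once, the opposite pairs of \cite{GGS} and the red edges of \cite{EGMcover}. We work with a longest cycle instead. The induction hypothesis saves one part in most components, and this saving pays for such pairs.

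Section \ref{defs} contains the definitions. In Section \ref{proof} we prove Theorems \ref{thmA} and \ref{thmB} together, postponing two lemmas to Sections \ref{mainproof} and \ref{domproof}. Section \ref{concl} discusses what remains open.

\section{Definitions}\label{defs}

We write $Y+c$ and $Y-c$ for adding and removing a vertex, $H[Y]$ for the subhypergraph induced by $Y$, and $\alpha(Y)$ for $\alpha(H[Y])$. We identify paths, cycles and components with their vertex sets when convenient. An edge \emph{leaves} $Y$ if it meets both $Y$ and its complement. Note that any two vertices of a linear path are joined by a subpath.

\begin{definition}[pieces]
We work in one of two settings.
\begin{itemize}
\item[(A)] $H$ contains no $K_5^3$. The \emph{pieces} are single vertices, nonempty subsets of edges and linear cycles. The \emph{exceptional} hypergraphs are the single vertex and $K_4^3$.
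\item[(B)] $H$ is arbitrary, and $2$-cycles are pieces too. The exceptional hypergraphs are the single vertex and $K_n^3$ for odd $n\ge5$.
\end{itemize}
Let $\pi(Y)$ be the least number of pieces of $H$ that partition $Y$. We call $Y$ \emph{tight} if $\pi(Y)=\alpha(Y)$.
\end{definition}

\begin{definition}[odd clique, domination]
An \emph{odd clique of $Y$} is a component of $H[Y]$ that is complete and has odd order at least five. A vertex $c\notin K$ \emph{dominates} a set $K$ if $H[K+c]$ is complete.
\end{definition}

\begin{observation}\label{close}
Let $H[K]$ be complete of odd order at least five. Let $P$ be a linear path with at least three edges, of which exactly the end edges $g$ and $h$ meet $K$. If $|g\cap K|=|h\cap K|$, then $P\cup K$ is the vertex set of a linear cycle. Otherwise this is true of $(P\cup K)-x$ for every $x\in K\setminus(g\cup h)$.
\end{observation}

Indeed, the number of vertices of $K$ still to be covered is odd. So we can use all of them in a linear path from a vertex of $g\cap K$ to a vertex of $h\cap K$.

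\section{Proof of Theorems \ref{thmA} and \ref{thmB}}\label{proof}

Fix one of the two settings. We must show that $\pi(V)\le\alpha(H)$, with equality exactly when all components are exceptional. Let $H$ be a counterexample with the fewest vertices, and put $\alpha=\alpha(H)$. Both parameters are additive over components, so $H$ is connected. The statement is immediate for complete hypergraphs, so $H$ is not complete. Hence
\[
\pi(V)\ge\alpha\ge3 .
\]
By minimality, $\pi(Y)\le\alpha(Y)$ for every proper subset $Y$ of $V$, and if such a set is tight then all components of $H[Y]$ are exceptional.

\subsection*{Preparatory lemmas}

\begin{lemma}\label{tight}
Let $Y$ be a proper subset of $V$.
\begin{enumerate}
\item[(i)] If $Y$ is tight and $x\in Y$, then $\pi(Y-x)\le\alpha(Y)-1$.
\item[(ii)] Let $c\notin Y$. Either $\pi(Y)\le\alpha(Y+c)-1$, or else $Y$ is tight, $\alpha(Y+c)=\alpha(Y)$ and $c$ dominates an odd clique of $Y$. In the latter case $\pi(Y+c)\le\alpha(Y)-1$.
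\end{enumerate}
\end{lemma}

\begin{proof}
Deleting a vertex from an exceptional component leaves a piece or nothing. This saves one piece and proves (i).

If the first alternative in (ii) fails, then $\alpha(Y+c)\le\pi(Y)\le\alpha(Y)$, so equality holds throughout. No edge of $H$ contains vertices $x,x'$ from different components of $H[Y]$. Otherwise we could delete both, saving two pieces, and add the piece $\{x,x'\}$.

Suppose that $c$ dominates no nontrivial component. Take $c$, all one-vertex components, and from each other component a pair that forms no edge with $c$. This is an independent set of size $\alpha(Y)+1$, a contradiction. So $c$ dominates a nontrivial component $K$. This is impossible in setting (A), so $K$ is an odd clique. The linear cycle $K+c$ can replace the two pieces of $K$.
\end{proof}

For a pair $B=\{p,q\}\subseteq Z$ put $\beta(Z,B)=\max\{\alpha(Z-p),\alpha(Z-q)\}$. This is the largest size of an independent subset of $Z$ that does not contain $B$.

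\begin{lemma}\label{pair}
Let $B\subseteq Z$ be a pair contained in an edge. Let $S$ consist of at most two vertices outside $Z$, each forming an edge with $B$, where $S=\emptyset$ in setting (A). Then $\pi(Z\cup S)\le\beta(Z,B)$.
\end{lemma}

\begin{proof}
Write $B=\{p,q\}$, $Y=Z\setminus B$ and $\beta=\beta(Z,B)$. Since $B\cup S$ is a piece, we are done if $\pi(Y)\le\beta-1$. Otherwise, by Lemma \ref{tight}, $Y$ is tight, $\alpha(Y)=\beta$, and $p$ and $q$ dominate odd cliques $K$ and $K'$ of $Y$.

If $K\ne K'$, replace the four pieces of these cliques by $K+p$, $K'+q$ and the single vertices of $S$. If $K=K'$ and $S=\emptyset$, replace the two pieces of $K$ by $K+p$ and $\{q\}$. If $K=K'$ and $x\in S$, the edge $pxq$ and a linear path from $p$ to $q$ through all of $K$ form a linear cycle. Use this cycle and the remaining vertex of $S$, if there is one.
\end{proof}

The next lemma holds in every $3$-uniform hypergraph. The set of vertices reachable from a given vertex by linear paths was studied in detail by Galliot, Gravier and Sivignon \cite{GGSi}. We give a direct proof of what we need.

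\begin{lemma}\label{split}
Let $U$ be a nonempty set of vertices of a hypergraph $G$, no two of which are joined. Then $V(G)$ has a partition into sets $V_u\ni u$ $(u\in U)$ and $Z_1,\dots,Z_m$ $(m\ge0)$ with the following property. There are pairs $B_i\subseteq Z_i$, each contained in an edge, such that every edge not lying inside one part contains some $B_i$.
\end{lemma}

\begin{proof}
Consider families $\mathcal R$ of disjoint sets consisting of the sets $\{u\}$, $u\in U$, and of some pairs contained in edges. Let $G_{\mathcal R}$ arise from $G$ by deleting all edges that contain one of these pairs. Choose $\mathcal R$ maximal such that no two vertices from different members are joined in $G_{\mathcal R}$.

For $R\in\mathcal R$, let $X_R$ consist of $R$ and all vertices joined to a vertex of $R$ in $G_{\mathcal R}$. It suffices to show that no edge of $G_{\mathcal R}$ leaves $X_R$. Then the sets $X_R$ are disjoint unions of components of $G_{\mathcal R}$. We take them as the parts and add any remaining vertices to one of the sets $V_u$.

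Suppose that an edge $g$ of $G_{\mathcal R}$ meets $X_R$ and contains a vertex $z\notin X_R$. Then $g\cap R=\emptyset$. Put $B=g-z$.
\begin{itemize}
\item[$(*)$] If a linear path of $G_{\mathcal R}$ starts in $R$ and meets $g$, then its first edge meeting $g$ contains $B$.
\end{itemize}
Indeed, otherwise we could append $g$ at that point and reach $z$. Let $Q$ be such a path, starting at $w\in R$ and ending with its first edge $e$ that meets $g$. Thus $B\subseteq X_R\setminus R$, so $B$ is disjoint from all members of $\mathcal R$.

By the maximality of $\mathcal R$, some linear path $P$ of $G_{\mathcal R}$, with no edge containing $B$, joins a vertex $w'$ of a member $R'$ to a vertex $q\in B$. Take $P$ shortest, so that it avoids the other vertex $p$ of $B$. By $(*)$ we have $R'\ne R$. Hence $w\notin P$ and $w'\notin Q$.

Let $h$ be the first edge of $Q$ that meets $P$, and let $Q_0$ be the part of $Q$ up to and including $h$. The vertex through which $Q$ enters $h$ is not on $P$. Let $h'$ be the first edge of $P$, counted from $w'$, that meets $h$. If $|h\cap h'|=1$, then $Q_0$ and the part of $P$ up to $h'$ form a linear path containing $w$ and $w'$, which is impossible. So $h$ meets $P$ exactly in the two vertices of $h'$ other than the one through which $P$ enters $h'$.

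Since $p\notin P$, this forces $h\ne e$, so $Q_0$ avoids $B$. In particular $q\notin h$, and $h'$ is not the last edge of $P$. The edge after $h'$ meets $h$ in exactly one vertex. Therefore $Q_0$, followed by the edges of $P$ after $h'$, is a linear path from $w$ that contains $q$ but not $p$. This contradicts $(*)$.
\end{proof}

The following lemma is vacuous in setting (A). It is proved in Section \ref{domproof}, using only Observation \ref{close} and Lemmas \ref{tight} and \ref{pair}.

\begin{lemma}\label{nodom}
If $C$ is a longest linear cycle of $H$, then no vertex of $C$ dominates an odd clique of $V\setminus C$.
\end{lemma}

\begin{lemma}\label{joined}
Let $X$ be a union of $t$ disjoint pieces, and let $U\subseteq X$ have $t+1$ elements. Assume that $H$ contains no $K_5^3$, or that $t=1$ and $X$ is a longest linear cycle. Then some two vertices of $U$ are joined in $H[(V\setminus X)\cup U]$.
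\end{lemma}

\begin{proof}
Suppose not, and apply Lemma \ref{split} to this hypergraph. A union of independent subsets of the parts is independent as long as it contains no $B_i$. Hence
\[
\alpha\ge\sum_{u\in U}\alpha(V_u)+\sum_i\beta(Z_i,B_i).
\]
Let $u\in U$. By Lemma \ref{tight}, either $\pi(V_u-u)\le\alpha(V_u)-1$, or $V_u-u$ is tight and $u$ dominates an odd clique $K$ of $V_u-u$. In the second case $H$ contains $K_5^3$, so $X$ is a longest linear cycle and $|U|=2$. By Lemma \ref{nodom}, some edge of $H[V\setminus X]$ leaves $K$. It does not lie inside $V_u$, so it has the form $B_i+x$ with $x\in K$. We assign $x$ to $Z_i$. By Lemma \ref{tight}(i), the rest of $V_u-u$ needs at most $\alpha(V_u)-1$ pieces.

At most two vertices are assigned in total. By Lemma \ref{pair}, each $Z_i$ together with its assigned vertices needs at most $\beta(Z_i,B_i)$ pieces. Thus $\pi(V)\le t+\alpha-(t+1)<\alpha$, a contradiction.
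\end{proof}

\begin{lemma}[Main Lemma]\label{main}
If $C$ is a longest linear cycle of $H$, then $H[C+y]$ is complete for some vertex $y\notin C$.
\end{lemma}

We first deduce the theorems, and prove the Main Lemma afterwards.

\begin{proof}[Proof of Theorems \ref{thmA} and \ref{thmB}]
We distinguish two cases.

\medskip\noindent\textbf{Case 1.} \emph{$H$ contains neither a linear cycle nor $K_5^3$.}

For an edge $abc$, let $N(ab)$ be the set of vertices $y\ne c$ with $aby\in E$. Define $N(ac)$ and $N(bc)$ likewise. By Lemma \ref{joined}, $a$ and $b$ are joined by a linear path avoiding $c$. This path is a single edge, since otherwise it forms a linear cycle with $abc$. So all three sets are nonempty.

We claim that, for a suitable edge $abc$ and vertex $y$,
\begin{equation}\label{thick}
N(ab)=\{y\}\quad\text{and}\quad acy\in E .
\end{equation}
Here we use Hall's theorem as in the analysis of thick edges in \cite{EGM}. Distinct representatives of the three sets would give a linear cycle of length three. So either two of the sets are the same singleton, which gives \eqref{thick}, or their union is a pair $\{y,y'\}$. In the latter case \eqref{thick} holds after renaming, unless all three sets equal $\{y,y'\}$. If this last situation occurs at every edge, then applying it also to $aby$ and $acy$ shows that $\{a,b,c,y,y'\}$ induces $K_5^3$. This proves the claim.

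Next, every edge containing $c$ or $y$ meets $\{a,b\}$. We use only that $abc$ and $aby$ are the only edges containing $ab$, so by symmetry suppose that an edge $g\ni y$ avoids $a$ and $b$. Choose $z\in g\setminus\{c,y\}$. Apply Lemma \ref{joined} to the pieces $abc$ and $g\setminus\{c\}$, with $U=\{a,b,z\}$. No edge of the hypergraph in that lemma contains both $a$ and $b$. So a path joining $a$ and $b$ there forms a linear cycle with $abc$. A shortest path joining $z$ to $a$ or $b$ contains only one of them, and forms a linear cycle with $g$ and $aby$. Both are impossible.

Consequently $Y=V\setminus\{a,b,c,y\}$ satisfies $\alpha(Y)\le\alpha-2$. It is nonempty because $\pi(V)\ge3$. By Lemma \ref{tight}, $\pi(Y-z)\le\alpha-3$ for every $z\in Y$. If $b$ shares an edge with some $z\in Y$, add the pieces $acy$ and $\{b,z\}$. Otherwise $N(bc)=\{y\}$, and by connectivity $a$ shares an edge with some $z\in Y$. Then add the pieces $bcy$ and $\{a,z\}$. Either way $\pi(V)\le\alpha-1$, a contradiction.

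\medskip\noindent\textbf{Case 2.} \emph{$H$ contains a linear cycle or $K_5^3$.}

There is a set $W$ of odd size at least five such that $H[W]$ is complete and no linear cycle has more than $|W|$ vertices. This follows from Lemma \ref{main} if there is a linear cycle, and otherwise we take a copy of $K_5^3$. In particular we are in setting (B).

Let $G$ arise from $H$ by deleting the edges inside $W$. No two vertices of $W$ are joined in $G$. Indeed, a shortest such path would contain exactly two vertices of $W$. Closing it through the rest of $W$ would give a linear cycle with more than $|W|$ vertices.

Apply Lemma \ref{split} to $G$ with $U=W$. For every $F\subseteq W$ with $|F|\le2$ we have
\begin{equation}\label{count}
\alpha\ge\sum_{w\in F}\alpha(V_w)+\sum_{w\in W\setminus F}\alpha(V_w-w)+\sum_i\beta(Z_i,B_i).
\end{equation}
Call $w\in W$ \emph{free} if $\pi(V_w-w)\le\alpha(V_w)-1$. If $w$ is not free, then $\pi(V_w)\le\alpha(V_w-w)-1$ by Lemma \ref{tight}.

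Suppose that some vertex is not free. Choose three vertices of $W$ including it, and let $F$ consist of the free ones among them. Each of the three saves one piece against its term in \eqref{count}. The other sets $V_w-w$ and $Z_i$ cost at most their terms, and the uncovered part of $W$ needs at most two pieces. So $\pi(V)\le\alpha-1$.

Now suppose that all vertices of $W$ are free. Since $H$ is connected and not complete, some edge $wzz'$ leaves $W$, where $w\in W$ and necessarily $z,z'\notin W$. Let $F$ consist of two vertices of $W-w$. They save two pieces, and $W-w$ is one piece. It remains to cover $w$ at no extra cost.

If $\{z,z'\}=B_i$ for some $i$, use Lemma \ref{pair} with $S=\{w\}$. Otherwise $z\in V_w$. By Lemma \ref{tight}(ii), one of the sets $V_w-w-z$ and $V_w-w$ needs at most $\alpha(V_w-w)-1$ pieces. Add the piece $\{w,z\}$ or $\{w\}$ accordingly. Again $\pi(V)\le\alpha-1$, a contradiction.
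\end{proof}

\subsection{Proof of Lemma \ref{main} (Main Lemma)}\label{mainproof}

Fix two consecutive edges of $C$, with outer joints $d$ and $b$. Let $T$ be the set of vertices of $H$ that lie in none of the other edges of $C$. Since $C$ is longest, no linear path with three or more edges joins $d$ and $b$ through vertices of $T$.

Define graphs $L_d$ and $L_b$ on $T$ by putting $uv\in L_d$ if $duv\in E$, and $uv\in L_b$ if $buv\in E$. Denote their neighborhoods by $N_d$ and $N_b$. A triple $(s,x,t)$ of distinct vertices is \emph{alternating}, with \emph{center} $x$, if $sx\in L_d$ and $xt\in L_b$. Replacing the two fixed edges by $dsx$ and $xtb$ then gives a longest linear cycle, to which Lemma \ref{joined} applies. We record three facts.
\begin{enumerate}
\item[(a)] If $(s,x,t)$ is alternating, then each of $x,t$ has an $L_d$-neighbor outside the triple, and each of $x,s$ has an $L_b$-neighbor outside the triple.
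\item[(b)] Any two vertices of an alternating triple are joined by a linear path in $T$ that avoids the third.
\item[(c)] If $A\in L_d$ and $B\in L_b$ are disjoint, no linear path in $T$ meets each of $A,B$ in exactly one vertex.
\end{enumerate}
For (a), Lemma \ref{joined} joins $d$ to $x$, and also to $t$, through vertices outside the cycle. Either path followed by $xtb$ joins $d$ and $b$, so it is a single edge. The rest of (a) is symmetric. Fact (b) is Lemma \ref{joined}. In (c), a subpath together with $A+d$ and $B+b$ would join $d$ and $b$ by at least three edges.

Let $Z$ be the set of vertices lying in alternating triples. By (a), every $u\in Z$ is a center and has at least two neighbors in each graph. Hence all these neighbors belong to $Z$. Applying (a) to triples that use a common neighbor also gives
\begin{equation}\label{three}
N_d(u)\cap N_b(u)\ne\emptyset\quad\Longrightarrow\quad |N_d(u)|\ge3\ \text{ and }\ |N_b(u)|\ge3 .
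\end{equation}

\begin{claim}\label{inZ}
If $u\in Z$ and $v\in N_d(u)\cup N_b(u)$, then some edge of $H[Z]$ contains $u$ and avoids $v$.
\end{claim}

\begin{proof}
First, no linear path in $T$ contains exactly two vertices $w,w'$ of $Z$. Otherwise (c) shows that the nonempty sets $N_d(w)\setminus\{w'\}$ and $N_b(w')\setminus\{w\}$ are the same singleton. Then $|N_d(w)|=2$ and $w'\in N_d(w)\cap N_b(w)$, contrary to \eqref{three}.

Take an alternating triple with center $u$ that contains $v$. By (b), a linear path in $T$ avoiding $v$ joins $u$ to another vertex of $Z$. Consider its shortest initial segment containing a second vertex of $Z$. By the previous paragraph the segment contains at least three such vertices. Its last edge therefore contains at least two, and so lies inside $Z$. By minimality this edge is the first edge of the path.
\end{proof}

\begin{claim}\label{four}
For every edge $e$ of $H[Z]$ there is $y\notin e$ such that $N_d(u)=N_b(u)=(e+y)-u$ for all $u\in e$.
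\end{claim}

\begin{proof}
For $u\in e$ put $A_u=N_d(u)\setminus e$ and $B_u=N_b(u)\setminus e$. If $u,v\in e$ are distinct, then by (c) every element of $A_u$ equals every element of $B_v$. If all six sets are nonempty, they therefore equal one singleton $\{y\}$, and \eqref{three} gives the assertion.

Suppose that some $A_u$ is empty. Then $N_d(u)=e-u$, and \eqref{three} gives $|B_u|\ge2$. Hence $A_v$ is empty for all $v\in e$. Thus $e$ is a triangle component of $L_d$, and no two of its vertices are adjacent in $L_b$. Say that $e$ has \emph{type $d$}, and define type $b$ symmetrically. It remains to exclude these types.

Let $e=uvw$ have type $d$. By Claim \ref{inZ}, another edge $e'$ of $H[Z]$ contains $u$. It does not have type $d$, as $e'\ne e$. It does not satisfy the assertion, as $|N_d(u)|=2$. So it has type $b$, and $e\cap e'=\{u\}$. Choose $t\in e'-u$. Both $N_b(v)$ and $N_d(t)$ avoid $e\cup e'$ and have at least two elements. Choose distinct $v'\in N_b(v)$ and $t'\in N_d(t)$. The path $e,e'$ contradicts (c) for $A=tt'$ and $B=vv'$.
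\end{proof}

By Claims \ref{inZ} and \ref{four}, every vertex of $Z$ has the same three neighbors in both graphs. In particular the vertex $y$ of Claim \ref{four} has neighborhood $e$. So each vertex of $Z$ lies in a set of four vertices that is a complete component of both graphs.

Let $dsx$ and $xtb$ be the two fixed edges of $C$, and let $\{s,x,t,y\}$ be the component containing $x$. Then $y$ is the only vertex outside $C$ forming an edge with $dx$, and the only one forming an edge with $xb$. Moreover, putting $y$ in the place of any one of $s,x,t$ gives another longest cycle.

This holds for every two consecutive edges, so the vertex $y$ is the same all around $C$. Hence $y$ can be exchanged with any vertex of $C$. The argument applies equally to the new cycle, where the displaced vertex takes the role of $y$. Such exchanges generate all permutations of $C+y$. Therefore every triple in $C+y$ is an edge. \qed

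\subsection{Proof of Lemma \ref{nodom}}\label{domproof}

Suppose that $a\in C$ dominates an odd clique $K$ of $V\setminus C$. We are then in setting (B). Label $C$ as in the introduction, with $a\in\{q_\ell,p_\ell\}$. An \emph{exit} is an edge that leaves $K$. Every exit meets $C$.

\medskip\noindent\textbf{Step 1.} \emph{A path that meets all exits.}

Let $c$ be the first vertex in the list $p_1,q_2,p_2,\dots,q_\ell,p_\ell$ for which some exit $g$ satisfies
\[
g\cap C=\{c\},\qquad\text{or}\qquad c=p_r\ \text{ and }\ g\cap C=\{q_r,p_r\}.
\]
The vertex $a$ qualifies, so $c$ exists. If $c=a$, choose $g\subseteq K+a$. Going forward around $C$, define a linear path
\[
P=\begin{cases}
g,\,e_{r+1},\dots,e_{r-1}&\text{if }c=p_r,\\
g,\,e_r,\dots,e_{r-2}&\text{if }c=q_r.
\end{cases}
\]
It omits at most one vertex of $C$, namely $q_r$ in the first case and $q_{r-1}$ in the second.

If $c\in\{p_1,q_2\}$, then $P$ ends with $e_\ell$. Append an edge of $K+a$ that contains $a$ and avoids $g$. Observation \ref{close} gives a linear cycle with at least $|C|+|K|-2$ vertices, a contradiction. So the omitted vertex, if there is one, precedes $c$ in the list. Hence no exit meets $C$ in that vertex alone, and every exit meets $P\cap C$.

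\medskip\noindent\textbf{Step 2.} \emph{Returning to $K$.}

Let $\mathcal F$ be the set of exits disjoint from $g$. The \emph{contact} of such an exit is the first edge of $P$ that it meets. We want an exit $h\in\mathcal F$ whose contact is as late as possible, and which meets its contact in only one vertex.

By the choice of $c$, an exit with contact $e_i$, where $1\le i<r$, meets $e_i$ in only one vertex. If $c\ne a$, then $\mathcal F$ contains an edge of $K+a$, which meets its contact $e_\ell$ only in $a$. So $h$ exists in this case. If $c=a$, then $h$ exists unless $\mathcal F$ is empty, or $a=q_\ell$ and every member of $\mathcal F$ contains $\{p_{\ell-1},p_\ell\}$.

In these two situations there is a pair $B\subseteq C-a$, lying in an edge, that is contained in every member of $\mathcal F$. Put $Z=V\setminus(K+a)$. Two vertices of $K\setminus g$ can be added to any independent subset of $Z$ not containing $B$. So Lemma \ref{pair} gives $\pi(V)\le1+\beta(Z,B)\le\alpha-1$, a contradiction. Thus $h$ exists.

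Let $P_0$ consist of $P$ up to the contact of $h$, followed by $h$. Put $X=K\cup P_0$ and $Y=V\setminus X$. Every exit meets $g$ or $P_0\cap C$. So any two vertices of $K\setminus g$ can be added to any independent subset of $Y$, and $\alpha(Y)\le\alpha-2$. In particular $X$ is not a piece.

By Observation \ref{close}, one of $g,h$ has two vertices in $K$ and the other has one. Choose distinct $v,x\in K\setminus(g\cup h)$. Both $X-v$ and $X-x$ are pieces. Since $\pi(V)\ge\alpha$, it follows that $Y$ is tight and $\alpha(Y)=\alpha-2$.

No edge contains $v$ and a vertex $z\in Y$. Otherwise the pieces $X-v$ and $\{v,z\}$, together with Lemma \ref{tight}(i), give $\pi(V)\le\alpha-1$. The same holds for $x$. We deduce:
\begin{itemize}
\item[$(\dagger)$] If $d\in X\setminus K$ and $vxd\notin E$, then $d$ dominates an odd clique of $Y$.
\end{itemize}
Indeed, otherwise Lemma \ref{tight}(ii) gives an independent set of size $\alpha-1$ in $Y+d$. Adding $v$ and $x$ keeps it independent, which is impossible.

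\medskip\noindent\textbf{Step 3.} \emph{A smaller partition.}

Reversing $P_0$ if necessary, write its edges as
\[
x_1x_2r_0,\quad r_0s_1r_1,\quad\dots,\quad r_{m-1}s_mr_m,\quad r_myx_0,
\]
where $x_0,x_1,x_2\in K$. We claim that $vxy\notin E$. If the last edge is $h$, then $vxy$ would be a member of $\mathcal F$ with a later contact than $h$. If the last edge is $g$, then either $y\notin C$ and the exit $vxy$ would avoid $C$, or $y=q_r$ and $c=p_r$, and this exit would contradict the choice of $c$.

Let $j\ge1$ be largest such that $vxs_j$ or $vxr_j$ is an edge, and let $j=0$ if there is no such index. Then
\[
D=K\cup\{r_0,s_1,r_1,\dots,s_j,r_j\}
\]
is a piece. For $j\ge1$ this is Observation \ref{close}. For $j=0$, take the edge $x_1r_0x_2$ and a linear path from $x_1$ to $x_2$ through all of $K$.

By $(\dagger)$, each of the remaining vertices $s_{j+1},r_{j+1},\dots,s_m,r_m,y$ of $X$ dominates an odd clique of $Y$. We cover them greedily. Let $r_i$ be the first uncovered one among $r_{j+1},\dots,r_m$, and let it dominate the odd clique $K'$ of $Y$. Let $r_{i'}$ be the last of these vertices that dominates $K'$. Then
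\[
K'\cup\{r_i,s_{i+1},r_{i+1},\dots,s_{i'},r_{i'}\}
\]
is a linear cycle, by domination if $i=i'$ and by Observation \ref{close} otherwise. Use it in place of the two pieces of $K'$, set $s_i$ aside, and continue.

Suppose that this takes $t\ge0$ rounds. The $t$ cliques used are distinct. Including $y$, exactly $t+1$ vertices remain, and the rest of $V\setminus D$ is partitioned into $\alpha(Y)-t$ pieces. Taking the remaining vertices singly would give $\alpha(Y)+1$ pieces. We improve this by two.

If a remaining vertex dominates an unused odd clique of $Y$, one linear cycle replaces that vertex and the two pieces of the clique. Otherwise two remaining vertices $s,s'$ dominate the same used clique $K'=\{z_1,\dots,z_n\}$, and we absorb both into its cycle. If $i<i'$, route that cycle through $K'$ by the edges
\[
r_iz_1z_2,\quad z_2sz_3,\quad z_3s'z_4,
\]
followed by a linear path from $z_4$ to $r_{i'}$ through $z_5,\dots,z_n$. If $i=i'$, use the same three edges and let this last path end at $z_1$. The paths exist because $n-4$ is odd.

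Thus $\pi(V)\le1+(\alpha(Y)-1)<\alpha$, a contradiction. \qed

\section{Concluding Remarks}\label{concl}

Theorem \ref{thmA} shows that $\alpha(H)-1$ parts suffice for connected $K_5^3$-free hypergraphs other than a single vertex and $K_4^3$. This is sharp for every $\alpha\ge3$. The hypergraph with edges $abx_1,\dots,abx_m$ has independence number $m+1$ and needs $m$ parts.

To complete the proof of Conjecture \ref{conj}, it remains to answer the following question.

\begin{problem}
Can the $2$-cycles be avoided in the first assertion of Theorem \ref{thmB}?
\end{problem}

Our induction depends on the short list of equality cases, and without $2$-cycles this list becomes longer. For example, add to $K_5^3$ two new vertices $a,b$ and the five edges $abx$. The result is connected and not complete, has no linear cycle, and has independence number three. Its seven vertices need three parts.

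We also make no claim about higher uniformities. The proof of Lemma \ref{split} uses that an edge of a path has only two vertices besides the one through which it is entered.

\begin{problem}
Is there an analogue of Lemma \ref{split} for $k$-uniform hypergraphs with $k\ge4$?
\end{problem}

\begin{thebibliography}{9}

\bibitem{BCFPS} S. Bustamante, J. Corsten, N. Frankl, A. Pokrovskiy and J. Skokan, Partitioning edge-colored hypergraphs into few monochromatic tight cycles, \emph{SIAM J. Discrete Math.} 34 (2020), 1460--1471.

\bibitem{EGM} B. Ergemlidze, E. Gy\H{o}ri and A. Methuku, $3$-uniform hypergraphs and linear cycles, arXiv:1609.03934.

\bibitem{EGMcover} B. Ergemlidze, E. Gy\H{o}ri and A. Methuku, On the linear cycle cover conjecture of Gy\'arf\'as and S\'ark\"ozy, arXiv:1609.04761.

\bibitem{GGSi} F. Galliot, S. Gravier and I. Sivignon, $(k-2)$-linear connected components in hypergraphs of rank $k$, \emph{Discrete Math. Theor. Comput. Sci.} 25 (2023).

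\bibitem{GGS} A. Gy\'arf\'as, E. Gy\H{o}ri and M. Simonovits, On $3$-uniform hypergraphs without linear cycles, arXiv:1412.7205.

\bibitem{GS} A. Gy\'arf\'as and G. N. S\'ark\"ozy, Monochromatic loose-cycle partitions in hypergraphs, \emph{Electron. J. Combin.} 21(2) (2014), \#P2.36.

\bibitem{Mycroft} R. Mycroft, Packing $k$-partite $k$-uniform hypergraphs, arXiv:1402.5643.

\bibitem{Posa} L. P\'osa, On the circuits of finite graphs, \emph{Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl.} 8 (1963), 355--361.

\end{thebibliography}

\end{document}
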